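# Finite descriptions of the Shimura positivity set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sahi and Zhang expressed the eigenvalues of the Shimura operators through Okounkov polynomials, and asked whether finitely many inequalities describe the set $\mathcal A$ on which they are all nonnegative. They found such a description for the real points when $G=U(m,2)$. We determine the whole of $\mathcal A$ for $U(m,n)$ in every rank: $n$ explicit entire functions map it homeomorphically onto a closed orthant. We also give a finite description for every space of rank two. For $E_{7(-25)}$ and $SO^*(2r)$, $r\ge6$, we show that no finite family of eigenvalues and limits of eigenvalues suffices. In this form the question is thus decided for all irreducible Hermitian symmetric spaces except the Siegel spaces of rank at least three.

## 1. Introduction

In this paper we study how much of the infinite system defining Shimura's domain of positivity is really needed. Let $G/K$ be an irreducible Hermitian symmetric space of rank $n$, whose medium and short restricted roots have multiplicities $d$ and $2b$. We put
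$$\tau=d/2,\qquad \alpha=(b+1)/2,\qquad \rho_i=\tau(n-i)+\alpha,\qquad a_k=(\alpha+k)^2,$$
and write $\Lambda$ for the set of partitions with at most $n$ parts.

Shimura [Sh] attached a formally nonnegative invariant differential operator to each $\lambda\in\Lambda$. By the main theorem of Sahi and Zhang [SZ], its eigenvalue on the spherical function with parameter $x\in\mathbb C^n$ is a positive multiple of $q_\lambda(x)=(-1)^{|\lambda|}P_\lambda(x;\tau,\alpha)$, where $P_\lambda$ is Okounkov's interpolation polynomial [O, K]. Shimura's domain is therefore
$$\mathcal A=\{x: q_\lambda(x)\ge0\text{ for all }\lambda\in\Lambda\}.$$

We identify $x$, up to permutations and sign changes, with the polynomial
$$\chi(t)=\prod_{i=1}^n(t-x_i^2).$$
The $q_{1^j}$, $1\le j\le n$, are affine coordinates on the space $\mathcal P\cong\mathbb R^n$ of real monic polynomials, and $\mathcal A\subseteq\mathcal P$. Note that $\mathcal P$ contains many non-real $x$, for instance the tempered parameters.

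Sahi and Zhang asked whether $\mathcal A$ has a finite description. They gave one for the real points when $G=U(m,2)$, and proved an inclusion for $Sp(2,\mathbb R)$. We know of no later progress; the recent paper [HZZ] still records the answer to Shimura's questions as partial.

Our first result concerns $G=U(m,n)$, $m\ge n$, where $\tau=1$. Define
$$\psi_l(u)=\prod_{k<l}(a_k-u),\qquad g(u)=\prod_{k\ge0}\Big(1-\frac u{a_k}\Big)=\frac{\Gamma(\alpha)^2}{\Gamma(\alpha+\sqrt u)\,\Gamma(\alpha-\sqrt u)},$$
$$[f_1,\dots,f_n]=\frac{\det\big(f_k(x_i^2)\big)}{\prod_{i<k}(x_k^2-x_i^2)}.$$
We write $\langle f\rangle_j$ for the list $(-u)^{j-1}f,\dots,(-u)f,f$. For $0\le j\le n$ and a partition $\mu$ with at most $n-j$ parts, put
$$F_{j,\mu}=[\langle g\rangle_j,\psi_{\mu_1+n-j-1},\dots,\psi_{\mu_{n-j}}].$$
These functions are entire. For $\mu=0$ we get
$$F_j:=F_{j,0}=\sum_{|I|=j}\frac{\prod_{i\in I}g(x_i^2)}{\prod_{i\in I,\,k\notin I}(x_k^2-x_i^2)}.\tag{1.1}$$

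**Theorem 1.1.** *For $G=U(m,n)$ the map $F=(F_1,\dots,F_n)$ is a homeomorphism from $\mathcal A$ onto $[0,\infty)^n$. The set $\mathcal A$ is the closure of the connected component of $\{x\in\mathcal P:F_1\cdots F_n\neq0\}$ that contains $x=0$.*

This is proved in §3.4.

On bounded sets we obtain explicit finite systems of inequalities. Call an integer $N\ge1$ *large for* $x$ if either all $x_i^2$ are real and less than $a_N$, or $\alpha+N\ge1+2\|x\|^2$. Put $\Pi_k=\prod_{i<k}\chi(a_i)$, and for $n=2$ put
$$H(\beta)=\sum_{i\ge0}\frac{(\tau)_i}{i!}\,\frac{(\beta+x_2)_i(\beta-x_2)_i}{\Gamma(\beta+\tau+i+x_1)\,\Gamma(\beta+\tau+i-x_1)}.$$

**Theorem 1.2.** *Let $N$ be large for $x\in\mathcal P$.*

1. *For $G=U(m,n)$, we have $x\in\mathcal A$ if and only if $F_{j,\mu}(x)\ge0$ for all $0\le j\le n$ and all $\mu$ with $\mu_1\le N+n$.*
2. *For any $G$ of rank two, we have $x\in\mathcal A$ if and only if $q_1\ge0$, $\Pi_{k+1}\ge0$ and $\Pi_kH(\alpha+k)\ge0$ for $0\le k<N$.*

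*In both cases any one $N\ge 1$ with $\alpha+N>\|\rho\|$ serves for all real $x$.*

The two parts are proved in §3.5 and §4. The last assertion follows from them, since each system contains the inequality $q_1=\|\rho\|^2-\sum x_i^2\ge0$.

Let $\mathcal E$ be the set of positive multiples of locally uniform limits of the polynomials $q_\lambda/q_\lambda(0)$. It contains the $q_\lambda$ and all the functions in Theorem 1.2. The non-polynomial inequalities of [SZ] also come from $\mathcal E$.

We say that a finite family $\mathcal F\subset\mathcal E$ *determines* $\mathcal A$ if $\mathcal A$ is a union of connected components of the subsets of $\mathcal P$ on which every $f\in\mathcal F$ has a prescribed sign ($+$, $0$ or $-$). This holds, in particular, if $\mathcal A$ is a Boolean combination of the sets $\{f\ge0\}$ and $\{f>0\}$, $f\in\mathcal F$.

**Theorem 1.3.** *Suppose that $G/K$ is not a Siegel space of rank $n\ge3$. Then some finite subset of $\mathcal E$ determines $\mathcal A$ if and only if $n\le2$ or $d=2$. Thus such a subset exists for $U(m,n)$, $SO(2,r)$, $SO^*(10)$ and $E_{6(-14)}$, and none exists for $E_{7(-25)}$ or $SO^*(2r)$, $r\ge6$.*

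This combines Proposition 3.4 with Theorems 4.2 and 5.3. Remark 5.4 lists what is left open. Our proofs allow any real $\alpha>0$, so they also cover the line bundles of [SZ], for which $\alpha=(b+1+p)/2$ with $p\ge0$.

Theorem 1.1 is an analogue of Rietsch's parametrization of totally nonnegative Toeplitz matrices by their corner minors [Ri1]. Equation (3.3) below is a half-infinite, equivariant form of the critical point equation for the Eguchi–Hori–Xiong superpotential, written in the rectangle coordinates of Marsh and Rietsch [MR]. The idea that such an equation has only one positive solution comes from [Ri2]. The use of monotone limits in rank two comes from [SZ], and the scaling limit in §5 is modelled on one of Okounkov and Olshanski [OO].

## 2. Preliminaries

Throughout, $\tau,\alpha>0$. We write $q_\lambda(x;\alpha)$ when the parameter $\alpha$ varies.

### 2.1. Okounkov polynomials

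The combinatorial formula ([K], [SZ, §3.1]) reads
$$q_\lambda(x)=\sum_T\omega_T\prod_{s\in\lambda}\big(c_T(s)^2-x_{T(s)}^2\big),\qquad c_T(i,k)=\alpha+k-1+\tau\big(n+1-i-T(i,k)\big).\tag{2.1}$$
Here $T$ runs over the reverse tableaux of shape $\lambda$ with entries in $\{1,\dots,n\}$. The weights $\omega_T>0$ are those of the Jack polynomial and do not depend on $\alpha$. Since columns decrease strictly, $c_T(i,k)\ge\alpha+k-1$.

We use two standard reductions (the limit $q\to1$ of [Ra, Lemma 3.6]):
$$q_{\lambda+1^n}(x;\alpha)=\chi(\alpha^2)\,q_\lambda(x;\alpha+1),\tag{2.2}$$
$$q_\lambda(x_1,\dots,x_{n-1},\alpha;\alpha)=\begin{cases}q_\lambda(x_1,\dots,x_{n-1};\alpha+\tau),&\lambda_n=0,\\0,&\lambda_n>0.\end{cases}\tag{2.3}$$
In particular $q_{(k^n)}=\Pi_k$.

Put $\varepsilon_\lambda=\|\lambda+\rho\|^2-\|\rho\|^2$. The Pieri rule is
$$(q_1+\varepsilon_\lambda)\,q_\lambda=\sum_{\mu=\lambda+\square}\gamma_{\mu/\lambda}\,q_\mu,\tag{2.4}$$
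where $\gamma_{\mu/\lambda}>0$, and $\gamma_{\mu/\lambda}=1$ if $\tau=1$ or if the new box is in the first row. Indeed, the left side vanishes at $\mu+\rho$ whenever $|\mu|\le|\lambda|$, so it is a combination of the $q_\mu$ with $|\mu|=|\lambda|+1$. Comparison of top degree terms shows that the coefficients are those of the Jack Pieri rule [M, VI.6, VI.10].

### 2.2. Limits of eigenvalues

**Lemma 2.1.**

1. *The polynomials $q_\lambda/q_\lambda(0)$ are locally uniformly bounded. Hence a locally uniform limit of nonnegative multiples of the $q_\lambda$ is either zero or in $\mathcal E$.*
2. *Let $N$ be large for $x\in\mathcal P$, and let $\beta\ge\alpha+N$. Then every function in the family $\mathcal E$ with parameter $\beta$ is strictly positive at $x$.*

*Proof.* By (2.1), $q_\lambda(x;\beta)/q_\lambda(0;\beta)$ is a convex combination of the products $\prod_s(1-x_{T(s)}^2/c_T(s)^2)$. Each entry occurs at most once in a column, so each product differs from $1$ by at most
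$$\exp\Big(\|x\|^2\sum_{k\ge0}(\beta+k)^{-2}\Big)-1.$$
This proves (1). If $\beta\ge1+2\|x\|^2$, the bound is at most $e^{1/2}-1<1$. If instead the $x_i^2$ are real and less than $\beta^2$, each product is at least
$$\prod_{x_i^2>0}\ \prod_{k\ge0}\big(1-x_i^2/(\beta+k)^2\big)>0.\qquad\square$$

## 3. The Shimura set for $U(m,n)$

In this section $\tau=1$.

### 3.1. Determinants

For $\chi\in\mathcal P$ let $R=\mathbb R[u]/(\chi)$. The bracket $[f_1,\dots,f_n]$ is the determinant of the images of the $f_k$ in $R$, with respect to the basis $\langle1\rangle_n$. By [SZ, Theorem 1.6],
$$q_\lambda=[\psi_{\lambda_1+n-1},\dots,\psi_{\lambda_n}].$$
Inside a bracket, a block $\psi_{l+j-1},\dots,\psi_l$ may be replaced by $\langle\psi_l\rangle_j$. Since $\psi_l/\psi_l(0)\to g$, we obtain
$$F_{j,\mu}=\lim_{k\to\infty}\frac{q_{(k^j,\mu)}}{\psi_{n+k-j}(0)^j}.$$
The functions in the bracket defining $F_{j,\mu}$ are linearly independent. So $F_{j,\mu}\not\equiv0$, and hence $F_{j,\mu}\in\mathcal E$. We have $F_0=1$ and $F_n=\prod_k\big(\chi(a_k)/a_k^n\big)$.

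If $\chi=(t-a_0)\chi_1$, then (2.3) gives
$$\chi\in\mathcal A(\alpha)\iff\chi_1\in\mathcal A(\alpha+1),\qquad F_{j,\mu}(\chi;\alpha)=a_0^{-j}F_{j,\mu}(\chi_1;\alpha+1),\tag{3.1}$$
the latter for $j<n$ and $\mu_{n-j}=0$.

### 3.2. Rectangular partitions

Put $D_{j,k}=q_{(k^j)}$, with $D_{0,k}=D_{j,0}=1$. By the criterion of Gasca and Peña [GP], a matrix is totally positive if its solid minors meeting the first row or the first column are positive. Expand $\psi_n,\psi_{n+1},\dots$ in the basis $\psi_{n-1},\dots,\psi_0$, with alternating signs on the rows. The minors of the resulting matrix are the $q_\lambda$, and the minors in the criterion are the $D_{j,k}$. Thus
$$D_{j,k}>0\text{ for all }j,k\quad\Longrightarrow\quad q_\lambda>0\text{ for all }\lambda.\tag{3.2}$$

For $1\le j\le n$ and $k\ge1$ define
$$z_{j,k}=\frac{D_{j,k}}{D_{j-1,k-1}},\qquad X_{j,k}=\frac{z_{j,k+1}}{z_{j,k}},\qquad Y_{j,k}=\frac{z_{j+1,k}}{z_{j,k}},$$
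with the conventions $X_{j,0}=Y_{0,k}=Y_{n,k}=0$.

**Lemma 3.1.** *As rational functions on $\mathcal P$,*
$$X_{j,k}+Y_{j,k}=X_{j,k-1}+Y_{j-1,k}+(a_{n+k-j}-a_{n+k-j-1})+\delta_{j1}\delta_{k1}z_{1,1}.\tag{3.3}$$

*Proof.* The three-term Plücker relations give
$$q_{(k+1,k^{j-1})}D_{j-1,k}-q_{(k+1,k^{j-2})}D_{j,k}=D_{j,k+1}D_{j-1,k-1}\qquad(j\ge2),$$
$$q_{(k^j,1)}D_{j,k-1}-q_{((k-1)^j,1)}D_{j,k}=D_{j+1,k}D_{j-1,k-1}\qquad(j<n,\ k\ge2).$$
By telescoping,
$$\frac{q_{(k+1,k^{j-1})}}{D_{j,k}}=\sum_{i\le j}X_{i,k},\qquad \frac{q_{(k^j,1)}}{D_{j,k}}=\sum_{l\le k}Y_{j,l},$$
where $q_{(k^n,1)}=0$. So for $j,k\ge1$ the Pieri rule for $(k^j)$ becomes
$$\sum_{i=1}^jX_{i,k}+\sum_{l=1}^kY_{j,l}=q_1+\sum_{i=1}^j\sum_{l=1}^k(a_{n+l-i}-a_{n+l-i-1}).$$
Take the mixed difference in $j$ and $k$, and note that $z_{1,1}=q_1$. $\square$

**Lemma 3.2.** *Suppose that $\chi(a_0)>0$ and that $q_\lambda\ge0$ whenever $\lambda_1\le L$. Then $\chi(a_k)>0$ for $k<L$, and $q_\lambda>0$ whenever $\lambda_1<L$.*

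*Proof.* We have $D_{n,1}=\chi(a_0)>0$. Suppose $D_{n,k}>0$ for some $1\le k<L$. By (2.4), the vanishing of some $q_\lambda$ with $\lambda\subseteq(k^n)$ would propagate to $D_{n,k}$. So all these $q_\lambda$ are positive.

Since $Y_{n,l}=0$, equation (3.3) at $(n,1),\dots,(n,k)$ shows in turn that $X_{n,1},\dots,X_{n,k}$ are positive. Hence $D_{n,k+1}>0$. The lemma follows by induction, because $D_{n,k}=\Pi_k$. $\square$

Thus a point of $\mathcal A$ is of one of two kinds. Either $F_n>0$ and all $q_\lambda>0$, or $F_n=0$ and $\chi(a_0)=0$.

### 3.3. Asymptotics

The next lemma gives the leading term of $D_{j,k}$ even when $F_j=0$. Write $s_\kappa^{(l)}$ for the Schur function $s_\kappa(1/a_l,1/a_{l+1},\dots)$, which is positive. By a *stratum* we mean a subset of $\mathcal P$ on which the set $\{j:F_j=0\}$ is prescribed.

**Lemma 3.3.** *Let $\chi\in\mathcal P$ and $0\le p<n$, with $F_p\ne0$.*

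1. *If $F_j=0$ for all $j>p$, then $\chi$ has $n-p$ distinct roots among the $a_k$.*
2. *Otherwise let $r\ge1$ be minimal with $F_{p+r}\ne0$. There is a continuous function $c$ on the stratum of $\chi$, with $|c|^r=|F_{p+r}/F_p|$, such that for $j=p+i$, $0\le i<r$, and $l=n+k-j\to\infty$,*
$$\frac{D_{j,k}}{\psi_l(0)^j}=\pm F_p\,c^{\,i}\,s^{(l)}_{((r-i)^i)}\,\big(1+O(1/l)\big).$$
*The sign depends only on $n,p,r,i$, and the estimate is locally uniform on the stratum.*

*Proof.* Let $R_s\subseteq R$ be the span of $1,\dots,u^{s-1}$. Up to sign, $F_j$ is the determinant of $g,ug,\dots,u^{j-1}g$ in $R/R_{n-j}$. Since $F_p\neq0$, there is a unique monic polynomial $\phi$ of degree $p$ with $\phi g\in R_{n-p}$. It depends continuously on $\chi$.

If $\phi g=0$ in $R$, then $F_j=0$ for $j>p$. Moreover $\chi$ divides $\phi g$, so it has $n-p$ distinct roots among the zeros of $g$, which are simple.

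Otherwise write $\phi g=cu^{n-p-r'}+\text{lower terms}$, with $c\ne0$ and $r'\ge1$. Let $j=p+i$ with $0\le i\le r'$, and consider the sequence $g,ug,u^2g,\dots$ in $R/R_{n-j}$. On replacing $u^{p+e}g$ by $u^e\phi g$ we see the following.

- The first $p$ terms are independent.
- The next $r'-i$ terms lie in their span.
- The following $i$ terms complete them to a basis, of determinant $\pm F_pc^{\,i}$.

Hence $F_{p+i}=0$ for $0<i<r'$, and $F_{p+r'}=\pm F_pc^{r'}$. So $r'=r$, and (1) is proved as well.

For large $l$ we have $\psi_l/\psi_l(0)=g\sum_es_{(e)}^{(l)}u^e$ in $R$. The Cauchy–Binet and Jacobi–Trudi formulas give the Sato expansion
$$\frac{D_{j,k}}{\psi_l(0)^j}=\pm\sum_{\ell(\kappa)\le j}s_\kappa^{(l)}\,\Xi_\kappa,\qquad \Xi_\kappa=[u^{\kappa_1+j-1}g,\dots,u^{\kappa_j}g,\langle1\rangle_{n-j}].$$
By the three observations above, $\Xi_\kappa=0$ unless $\kappa\supseteq\kappa^0:=((r-i)^i)$, and $\Xi_{\kappa^0}=\pm F_pc^{\,i}$.

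Locally uniformly in $\chi$ we have $|\Xi_\kappa|\le C^{|\kappa|+1}$. The Pieri rule for Schur functions gives
$$s_\kappa^{(l)}\le s_{\kappa^0}^{(l)}\big(s_{(1)}^{(l)}\big)^{|\kappa|-|\kappa^0|},$$
and $s_{(1)}^{(l)}=O(1/l)$. Summing over $\kappa$ proves (2). $\square$

**Proposition 3.4.** *For every stratum $S$, the set $\mathcal A\cap S$ is open and closed in $S$. In particular $F_1,\dots,F_n$ determine $\mathcal A$.*

*Proof.* Closedness is clear. Let $\chi\in\mathcal A\cap S$.

Suppose $F_n\ne0$. Then all $D_{j,k}(\chi)$ are positive. By Lemma 3.3, and the limit formula for $F_n$, there is a neighbourhood of $\chi$ in $S$ on which $D_{j,k}>0$ for all $j$ and all large $k$. After shrinking it, the finitely many remaining $D_{j,k}$ are positive too. Now apply (3.2).

Suppose $F_n=0$, and let $p$ be the last index with $F_p\ne0$. Repeated use of Lemma 3.2 and (3.1) gives
$$\chi=\chi_p\prod_{k<n-p}(t-a_k),$$
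where $\chi_p$ lies in the rank $p$ set $\mathcal A(\alpha+n-p)$ and has no root $a_k$ with $k\ge n-p$. Nearby polynomials have no such root either. By Lemma 3.3(1), those in $S$ are therefore divisible by $\prod_{k<n-p}(t-a_k)$. The first case, in rank $p$, finishes the proof. $\square$

### 3.4. The homeomorphism

**Proposition 3.5.** *The map $F$ is injective on $\mathcal A$.*

*Proof.* Let $\chi,\chi'\in\mathcal A$ have the same image. If $F_n=0$, both are divisible by $t-a_0$, and we use (3.1) and induction on $n$.

So let $F_n>0$. All $D_{j,k}$ and $D'_{j,k}$ are positive. By Lemma 3.3 their leading terms have equal absolute values, so $D'_{j,k}/D_{j,k}\to1$. Hence $\theta_{j,k}=z'_{j,k}/z_{j,k}$ tends to $1$ as $k\to\infty$.

Suppose $\sup\theta>1$. The supremum is then attained, and we choose a maximum point $(j,k)$ with $k$ as large as possible. At this point
$$X'_{j,k}<X_{j,k},\qquad Y'_{j,k}\le Y_{j,k},\qquad X'_{j,k-1}\ge X_{j,k-1},\qquad Y'_{j-1,k}\ge Y_{j-1,k},$$
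and $z'_{1,1}>z_{1,1}$ if $(j,k)=(1,1)$. This contradicts (3.3).

So $\theta\le1$, and by symmetry $\theta=1$. Since $z_{j,1}=q_{1^j}$, we conclude that $\chi=\chi'$. $\square$

**Proposition 3.6.** *The map $F$ is proper on $\{x\in\mathcal P:q_1(x)\ge0\}$.*

*Proof.* We let $\|x\|\to\infty$, and write $c,C$ for positive constants. Arrange that the numbers $\eta_i=\operatorname{Im}x_i$ satisfy $\eta_1\ge\dots\ge\eta_n\ge\eta_{n+1}:=0$. The condition $q_1\ge0$ gives $2\sum\eta_i^2\ge\|x\|^2-\|\rho\|^2$. So $\eta_j-\eta_{j+1}\ge c\|x\|$ for some $j$.

By the reflection and Stirling formulas, $|g(z^2)|e^{-\pi|\operatorname{Im}z|}$ is at most $C(1+|z|)^C$ for all $z$, and at least $c(1+|z|)^{-C}$ when $|\operatorname{Im}z|\ge1$. Hence the term $I=\{1,\dots,j\}$ of (1.1) has modulus at least
$$c\|x\|^{-C}e^{\pi(\eta_1+\dots+\eta_j)}.$$

This term is holomorphic on any polydisc of bounded size centred at $x$, once $\|x\|$ is large. So is the sum of the remaining terms, because $F_j$ is entire. Choose the radii one after another, bounded in terms of $n$, so that $|x_i'\pm x_k'|\ge1$ for $i\neq k$ on the distinguished boundary. This is possible because at each step only boundedly many intervals of bounded length must be avoided.

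On that boundary the sum of the remaining terms is
$$O\big(\|x\|^Ce^{\pi(\eta_1+\dots+\eta_j)-c\|x\|}\big).$$
By the maximum principle the same bound holds at $x$. Therefore $\max_j|F_j(x)|\to\infty$. $\square$

*Proof of Theorem 1.1.* By Propositions 3.5 and 3.6, $F$ is a homeomorphism from $\mathcal A$ onto a closed subset of $[0,\infty)^n$.

Let $\mathcal A^+=\mathcal A\cap\{F_1\cdots F_n\ne0\}$. This set contains $0$, and it is open in $\mathcal P$ by Proposition 3.4. By invariance of domain, $F(\mathcal A^+)=F(\mathcal A)\cap(0,\infty)^n$ is open. It is also nonempty and relatively closed, so it equals $(0,\infty)^n$. Thus $F(\mathcal A)=[0,\infty)^n$.

It follows that $\mathcal A^+$ is connected and dense in $\mathcal A$. By Proposition 3.4 it is a component of $\{F_1\cdots F_n\ne0\}$. $\square$

### 3.5. A finite system of inequalities

We use Fekete's lemma [P, Ch. 2] in the following form. Suppose that a matrix has $r$ rows, that the maximal minors of its first $r-1$ rows have one strict sign, and that its $r\times r$ minors on consecutive columns are positive. Then all its $r\times r$ minors are positive.

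*Proof of Theorem 1.2(1).* The inequalities are necessary because $F_{j,\mu}\in\mathcal E$. Conversely, assume that they hold. They include $q_\lambda\ge0$ for $\lambda_1\le N+n$, and in particular $\chi(a_0)\ge0$. If $\chi(a_0)=0$, we use (3.1) and induction on $n$.

Let $\chi(a_0)>0$. By Lemmas 3.2 and 2.1(2), $\chi(a_k)>0$ for all $k$. So $F_n>0$ and $g$ is a unit of $R$. Multiplication by $\psi_k$ on $R$ has determinant $\Pi_k$. Lemma 2.1(2) therefore gives
$$[\langle g\rangle_j,\psi_{k+n-j-1},\dots,\psi_k]=\psi_k(0)^{-j}\,\Pi_k\,F_j(x;\alpha+k)>0\qquad(k\ge N).\tag{3.4}$$

Let $M=N+n-2$. Replace the vectors $\psi_0,\dots,\psi_M$ by their images under a totally positive matrix close to the identity, and keep the other $\psi_l$. Call the new sequence $\tilde\psi_l$.

For fixed $j$, the brackets $[\langle g\rangle_j,\psi_{l_1},\dots,\psi_{l_{n-j}}]$ with $M\ge l_1>\dots>l_{n-j}$ are nonnegative by hypothesis. They are not all zero, because $\psi_0,\dots,\psi_{n-1}$ span $R$. By Cauchy–Binet they all become strictly positive after the replacement. The brackets (3.4) stay positive, since only finitely many of them change.

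So every bracket of $\langle g\rangle_j$ with $n-j$ consecutive $\tilde\psi_l$ is positive. Apply Fekete's lemma in $R/\operatorname{span}\langle g\rangle_j$, successively for $j=n-1,\dots,0$. It shows that every bracket of $\langle g\rangle_j$ with $n-j$ of the $\tilde\psi_l$, taken in decreasing order, is positive. Take $j=0$ and let the matrix tend to the identity. We obtain $q_\lambda\ge0$ for all $\lambda$. $\square$

## 4. The case of rank two

Let $n=2$, let $\tau>0$ be arbitrary, and write $u_i=x_i^2$. A symbol such as $(\beta\pm x)_i$ or $\Gamma(\beta\pm x)$ denotes the product over both signs.

**Lemma 4.1.** *As $l\to\infty$, we have $q_{(l,k)}/\Gamma(l+\rho_1)^2\to\Pi_kH(\alpha+k)$ locally uniformly. Moreover*
$$H(\beta)=\big[\beta^2+(\beta+1)^2-u_1-u_2+\tau(\tau-1)\big]H(\beta+1)-\chi\big((\beta+1)^2\big)H(\beta+2).\tag{4.1}$$

*Proof.* Put $c_i=(\tau)_i/i!$. By (2.1),
$$q_{(l,0)}(x;\beta)=\Gamma(\beta+\tau+l\pm x_1)\sum_{i=0}^l\frac{c_{l-i}}{c_l}\cdot\frac{c_i\,(\beta\pm x_2)_i}{\Gamma(\beta+\tau+i\pm x_1)}.$$
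The last fraction is $O(i^{-1-\tau})$. The ratios $c_{l-i}/c_l$ tend to $1$, are bounded for $i\le l/2$, and have sum $O(l)$. So the sum tends to $H(\beta)$, and (2.2) gives the first assertion.

For (4.1) we may take $x$ generic. Put $\phi(s)=\Gamma(s\pm x_2)/\Gamma(s+\tau\pm x_1)$, so that
$$\Gamma(\beta\pm x_2)H(\beta)=\sum_ic_i\,\phi(\beta+i).$$
Let $B$ be the bracket in (4.1). Put $c_i=0$ for $i<0$, and $d_i=c_i-c_{i-1}$. Direct expansion gives
$$-(\beta^2-u_2)c_i+Bc_{i-1}-\big((\beta+1)^2-u_1\big)c_{i-2}=\big((\beta+i-1+\tau)^2-u_1\big)d_{i-1}-\big((\beta+i)^2-u_2\big)d_i.$$
After multiplication by $\phi(\beta+i)$, the right side is $t_{i-1}-t_i$, where
$$t_i=\big((\beta+i)^2-u_2\big)d_i\,\phi(\beta+i)=O(i^{-\tau}).$$
Sum over $i\ge0$ and divide by $\Gamma(\beta+1\pm x_2)$. $\square$

*Proof of Theorem 1.2(2).* Necessity follows from Lemma 4.1. Conversely, assume the inequalities. For $k\ge N$ we have $q_{(l,k)}\ge0$, by (2.2) and Lemma 2.1(2).

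We descend on $k$. Suppose that $q_{(l,k+1)}\ge0$ for all $l$. Then (2.4) gives
$$q_{(l+1,k)}\le(q_1+\varepsilon_{(l,k)})\,q_{(l,k)}.$$
For $l\ge l_0=\max(k,1)$ the factor $q_1+\varepsilon_{(l,k)}$ is positive, and it equals $(l+\rho_1)^2$ plus a constant. So the sequence
$$q_{(l,k)}\Big/\prod_{i=l_0}^{l-1}(q_1+\varepsilon_{(i,k)})$$
is nonincreasing. By Lemma 4.1 its limit is a positive multiple of $\Pi_kH(\alpha+k)\ge0$. Hence every term is nonnegative. $\square$

**Theorem 4.2.** *Fix $N\ge1$ with $\alpha+N>\|\rho\|$, and let $\mathcal B\subseteq\mathcal P$ be the solution set of the $2N+1$ inequalities in Theorem 1.2(2). Then $\mathcal A$ is open and closed in $\mathcal B$. In particular these functions determine $\mathcal A$.*

*Proof.* Let $x\in\mathcal A$. We claim that $\chi(a_k)>0$ and $H(\alpha+k)>0$ for all $k\ge N$.

Suppose that $u_1,u_2$ are real. The inequalities $\chi(a_0)\ge0$ and $q_1\ge0$ force $u_1,u_2\le\|\rho\|^2$. So $N$ is large for $x$, and Lemma 2.1(2) applies.

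Suppose that they are not real. Then $\chi(a_k)>0$ for all $k$, and so $H(\alpha+k)\ge0$ for all $k$. If $H(\alpha+k)=0$ for some $k\ge1$, then (4.1) forces $H(\alpha+k\pm1)=0$. Hence $H(\alpha+k')=0$ for all $k'\ge k$, which contradicts Lemma 2.1(2). This proves the claim.

Choose $N'\ge N$ large for all points near $x$. The strict inequalities for $N\le k<N'$ persist near $x$. So the points of $\mathcal B$ near $x$ satisfy the system of Theorem 1.2(2) for $N'$, and they lie in $\mathcal A$. $\square$

**Remark 4.3.** For $Sp(2,\mathbb R)$ we may take $N=1$. The real points of $\mathcal A$ are then given by $q_1\ge0$, $q_{(1,1)}\ge0$ and $H(\frac12)\ge0$. Thus the inclusion proved in [SZ, §5.3] is an equality.

## 5. Failure of finiteness for $E_7$ and $SO^*(2r)$

In this section $\tau\ge2$ is an integer. We take $n=3$ until the last step.

### 5.1. A limit formula

We study the points $x=i\nu+\xi=(i\nu+\xi_1,i\nu+\xi_2,i\nu+\xi_3)$ as $\nu\to\infty$. Put
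$$\Sigma=\{w:\pi\ge w_1\ge w_2\ge w_3\ge0\},\qquad w(\lambda,\nu)=\big(2\arctan(\lambda_r/\nu)\big)_{r=1}^3\in\Sigma,$$
and write $|w|=w_1+w_2+w_3$. Let $\delta=(1,0,-1)$. For dominant $\mu\in\mathbb Z^3$, let $J_\mu$ be the Jack Laurent polynomial with parameter $\tau$, normalized by $J_\mu(1,1,1)=1$.

We need Rains' difference equation [Ra, Corollary 3.4]. Its limit as $q\to1$ reads, for any $v$,
$$\prod_r\big(\lambda_r+\tau(3-r)+v\big)\,q_\lambda(x;\alpha)=\sum_{\sigma\in\{\pm1\}^3}K_\sigma\;q_\lambda\big(x+\tfrac\sigma2;\alpha+\tfrac12\big),\tag{5.1}$$
where
$$K_\sigma=\prod_r\frac{(\alpha+\sigma_rx_r)(v-\alpha+\sigma_rx_r)}{2\sigma_rx_r}\prod_{r<s}\frac{\tau+\sigma_rx_r+\sigma_sx_s}{\sigma_rx_r+\sigma_sx_s}.$$

**Proposition 5.1.** *There are entire functions $\Phi_w$, depending continuously on $w\in\Sigma$, such that*
$$\sup_{\lambda\in\Lambda}\Big|\frac{q_\lambda(i\nu+\xi)}{q_\lambda(i\nu)}-\Phi_{w(\lambda,\nu)}(\xi)\Big|\to0\qquad(\nu\to\infty),$$
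*locally uniformly in $\xi$. Moreover $\Phi_w(\mu+\tau\delta)=C(w)J_\mu(e^{-iw})$, with $C$ continuous and positive.*

*Proof.* All error terms below are uniform in $\lambda$ and $T$, and locally uniform in $\xi$.

*Step 1: subsequential limits.* For a box $s$ in column $k$ we have $c_T(s)=k+O(1)$. Hence
$$\frac{c_T(s)^2-(i\nu+\xi_r)^2}{c_T(s)^2+\nu^2}=\exp\Big(-\frac{2i\nu\xi_r}{k^2+\nu^2}+O\Big(\frac1{k^2+\nu^2}\Big)\Big).$$
Give the tableau $T$ probability proportional to $\omega_T\prod_s(c_T(s)^2+\nu^2)$. Let $\theta_r(T)$ be the sum of $2\nu/(k^2+\nu^2)$ over the boxes with entry $r$. Then $\theta\in[0,\pi]^3$ and $|\theta|=|w(\lambda,\nu)|+O(1/\nu)$. By (2.1),
$$\frac{q_\lambda(i\nu+\xi)}{q_\lambda(i\nu)}=\mathbb E\,e^{-i\xi\cdot\theta}+O(1/\nu).$$
Consider any sequence with $\nu\to\infty$ and $w(\lambda,\nu)\to w$. Along a subsequence these ratios converge to
$$\Phi(\xi)=\int e^{-i\xi\cdot\theta}\,dm(\theta),\tag{5.2}$$
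where $m$ is a probability measure on $\{\theta\in[0,\pi]^3:|\theta|=|w|\}$.

*Step 2: difference equations.* Replacing $\alpha$ by $\alpha+\frac12$ multiplies the factor of a box in column $k$ by $\exp\big((k+O(1))/(k^2+\nu^2)\big)$. It therefore multiplies each term of (2.1) by $(1+O(1/\nu))\prod_r(1+\lambda_r^2/\nu^2)^{1/2}$.

Put $v=\nu z$ in (5.1), and divide by $\nu^3q_\lambda(i\nu)\prod_r(1+\lambda_r^2/\nu^2)^{1/2}$. For generic $\xi$ the limit is
$$\prod_r\Big(\frac{z+i}2e^{-iw_r/2}+\frac{z-i}2e^{iw_r/2}\Big)\Phi(\xi)=\sum_\sigma\prod_r\frac{z+i\sigma_r}2\;A_I(\xi)\,\Phi\big(\xi+\tfrac\sigma2\big),$$
where $I=\{r:\sigma_r=1\}$ and
$$A_I(\xi)=\prod_{r\in I,\,s\notin I}\frac{\xi_r-\xi_s+\tau}{\xi_r-\xi_s}.$$
Compare the coefficients of $(z+i)^k(z-i)^{3-k}$, and use $|\theta|=|w|$. Writing $1_I$ for the indicator vector of $I$, we get
$$\sum_{|I|=k}A_I(\xi)\,\Phi(\xi+1_I)=e_k(e^{-iw})\,\Phi(\xi)\qquad(k=1,2,3).\tag{5.3}$$

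*Step 3: uniqueness.* At $\xi=\mu+\tau\delta$, the equations (5.3) are the Pieri rules for $J_\mu(e^{-iw})$ [M, VI.6, VI.10]. These are triangular in the dominance order, so
$$\Phi(\mu+\tau\delta)=\Phi(\tau\delta)\,J_\mu(e^{-iw}).$$
Now consider a function (5.2), with $m$ any complex measure on the same set, that vanishes at all the points $\tau\delta+(k,0,-l)$ with $k,l\in\mathbb Z_{\ge0}$. Since $\theta_1$ and $\theta_3$ range over intervals of length $\pi$, Carlson's theorem in $k$ and then in $l$ shows that it vanishes identically.

It follows that $\Phi(\tau\delta)\ne0$, and that (5.2) and (5.3) have exactly one solution $\Phi_w$ for each $w$. The pairs $(w,m)$ satisfying these conditions form a compact set that projects bijectively onto $\Sigma$. This gives continuity in $w$, and then uniform convergence.

Finally, $C(w)=\Phi_w(\tau\delta)$ is real, because $i\nu+\tau\delta\in\mathcal P$. It is continuous, it never vanishes, and $C(0)=1$. So it is positive. $\square$

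**Lemma 5.2.** *If $w$ is a vertex of $\Sigma$ and $a\ge\tau+1$, then $\Phi_w(a\delta)>0$.*

*Proof.* At $w=(0,0,0)$ and $w=(\pi,\pi,\pi)$ the measure is a point mass, and $\Phi_w(a\delta)=1$.

The reflection $\theta_r\mapsto\pi-\theta_r$ carries the solution of (5.2) and (5.3) for $(\pi,0,0)$ to the solution for $(\pi,\pi,0)$. This follows from the identity $A_I(\xi)=A_{I^c}(-\xi)$. So it suffices to treat $w=(\pi,0,0)$.

A tableau of shape $(l,0,0)$ has the entries $3,2,1$ in the columns $(0,l_1]$, $(l_1,l_2]$, $(l_2,l]$ respectively. Its weight $\omega_T$ is proportional to the product of $(\tau)_k/k!\sim k^{\tau-1}/\Gamma(\tau)$ over the three block lengths $k$. Up to a factor independent of $T$,
$$\prod_s(c_T(s)^2+\nu^2)=(1+O(1/\nu))\,(l_1^2+\nu^2)^{-\tau}(l_2^2+\nu^2)^{-\tau}.$$
Substitute $l_1=\nu\tan\frac{\theta_3}2$ and $l_2=\nu\tan\frac{\theta_2+\theta_3}2$. Passing to the limit in the Riemann sums, we find that for $w=(w_1,0,0)$ with $0<w_1<\pi$, the measure $m$ has density proportional to $\prod_r\sin^{\tau-1}(\theta_r/2)$. By continuity this also holds for $w_1=\pi$.

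Thus $\Phi_w(a\delta)$ is a positive multiple of the value at $t=\pi$ of the convolution of the three functions $e^{-i\xi_rt}\sin^{\tau-1}(t/2)$, where $\xi=a\delta$. Put
$$s_k=\tfrac{\tau-1}2-k\quad(0\le k<\tau),\qquad p(z)=\prod_k(z-s_k).$$
The Laplace transform of $\sin^{\tau-1}(t/2)$ is a positive multiple of $\prod_k(z+is_k)^{-1}$. Summing the $3\tau$ simple residues, we find that $\Phi_w(a\delta)$ is a positive multiple of
$$\sum_{k=0}^{\tau-1}\binom{\tau-1}k\frac1{p(a+s_k)}\left[\frac1{p(a-s_k)}+\frac{2(-1)^\tau\cos\pi a}{p(2a+s_k)}\right].$$
For $a\ge\tau+1$ all these values of $p$ are positive, and
$$\frac{p(2a+s_k)}{p(a-s_k)}\ge\frac{2a(2a-1)\cdots(2a-\tau+1)}{a(a+1)\cdots(a+\tau-1)}=2\prod_{j=1}^{\tau-1}\frac{2a-\tau+j}{a+j}>2.$$
So every summand is positive. $\square$

### 5.2. A path leaving the Shimura set

**Theorem 5.3.** *Let $\tau\ge2$ be an integer, let $n\ge3$, and let $\mathcal F\subset\mathcal E$ be finite. There is a path in $\mathcal P$, from a point of $\mathcal A$ to a point outside $\mathcal A$, along which every $f\in\mathcal F$ has constant sign. Hence $\mathcal F$ does not determine $\mathcal A$.*

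*Proof.* First let $n=3$. For large $\nu$ and a suitable integer $M\ge2$ we use the path
$$x(a)=(i\nu+a,\ i\nu,\ i\nu-a),\qquad\tau+1\le a\le\tau+M,$$
which lies in $\mathcal P$.

*The initial point lies in $\mathcal A$.* For $y=e^{-iw}$, the function $J_\delta(y)$ is a positive multiple of
$$|y_1+y_2+y_3|^2-\frac3{2\tau+1}.$$
On $\Sigma$ we have
$$|y_1+y_2+y_3|\ge1+\cos(w_1-w_2)+\cos(w_2-w_3)\ge1.$$
Since $\tau>1$, it follows that $\Phi_w((\tau+1)\delta)>0$ on the compact set $\Sigma$. By Proposition 5.1, $x(\tau+1)\in\mathcal A$ for large $\nu$.

*The final point does not.* The real function $h(w)=J_{M\delta}(e^{-iw})\prod_{r<s}\sin^\tau\frac{w_r-w_s}2$ satisfies the Sutherland equation
$$-\nabla^2h+\frac{\tau(\tau-1)}2\sum_{r<s}\frac h{\sin^2\frac{w_r-w_s}2}=2(M+\tau)^2h.$$
Fix a closed ball in the interior of $\Sigma$. If $h\ge0$ on this ball, then integration against its first Dirichlet eigenfunction gives an upper bound for $M$.

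Choose $M$ beyond this bound. Then $\Phi_w((\tau+M)\delta)<0$ at some interior point $w$. Taking $\lambda_r=\lfloor\nu\tan(w_r/2)\rfloor$, we see that $x(\tau+M)\notin\mathcal A$ for large $\nu$.

*Every $f\in\mathcal F$ is positive on the path.* We may write $f=\lim_kq_{\lambda^{(k)}}/q_{\lambda^{(k)}}(0)$, where each coordinate of $\lambda^{(k)}$ is either constant or tends to infinity. By (2.1), $f(i\nu)\ge1$.

For fixed $\nu$ the points $w(\lambda^{(k)},\nu)$ converge as $k\to\infty$. As $\nu\to\infty$, their limit tends to a vertex $w$ of $\Sigma$. Proposition 5.1 is uniform in $\lambda$, so
$$f(x(a))/f(i\nu)\to\Phi_w(a\delta)$$
uniformly for $\tau+1\le a\le\tau+M$. This limit is positive by Lemma 5.2. Since $\mathcal F$ is finite, one value of $\nu$ serves for all $f$.

Now let $n>3$, and restrict to the set where $x_i=\rho_i$ for $i>3$. By (2.3), the section of $\mathcal A$ is the rank three set with parameter $\alpha+(n-3)\tau$. By Lemma 2.1(1), each $f\in\mathcal F$ restricts either to zero or to a member of the corresponding family $\mathcal E$. So the rank three path works. $\square$

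*Proof of Theorem 1.3.* In rank one the $q_\lambda$ do not depend on $\tau$. So Proposition 3.4 covers $n=1$ and $d=2$, and Theorem 4.2 covers $n=2$. Apart from the Siegel spaces, the remaining cases are $SO^*(2r)$ with $r\ge6$, where $\tau=2$, and $E_{7(-25)}$, where $\tau=4$. Theorem 5.3 applies to both. $\square$

**Remark 5.4.** Three questions remain open.

- We have not decided the case of $Sp(n,\mathbb R)$, $n\ge3$, where $\tau=\frac12$.
- The paths in Theorem 5.3 are non-real and move off to infinity as $\mathcal F$ grows. So we do not know whether the real points have a finite description when $n\ge3$ and $d\ne2$.
- Theorem 5.3 concerns the eigenvalues and their limits. It does not exclude a finite description by unrelated analytic functions.
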